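\documentclass{PoS}

\usepackage{amsmath,amssymb}

\title{Precision Flavour Physics Above Inelastic Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Precision Flavour Physics Above Inelastic Thresholds}


\abstract{The volume dependence of lattice calculations of inclusive and non-leptonic $B$ decays is bounded to all orders in a general effective theory of hadrons. For two operators separated by a real time $t$ in a box of side $L$, the error is proved to be at most $e^{-\mu(L-2|t|)}$ up to powers, with $\mu$ within 1\% of the pion mass, however many channels are open. For amplitudes smeared with an imaginary energy $i\sigma$ this gives the exponent $\min(\mu,\sigma/2)$, whose dependence on $\sigma$ is shown to be optimal. A measurable inclusive rate is also constructed which yields $|V_{ub}|$ and $|V_{cb}|$ with an exponentially small volume error and no extrapolation in the smearing.}

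\begin{document}

\section{Introduction}

Indirect searches for New Physics are only as sensitive as the Standard Model (SM) predictions they use. In 2009, Ciuchini~\cite{ciuchini} examined three deviations from the SM: in the $B_s$ mixing phase, in $B\to\tau\nu$, and between $\sin2\beta$ and $\varepsilon_K$. He argued that lattice QCD would deliver the relevant decay constants, bag parameters and form factors at the percent level. Inclusive semileptonic decays and two-body non-leptonic decays were left out of this forecast, as being beyond the reach of the lattice.

Quantities of the excluded kind now matter for all three tests. The prediction of $B\to\tau\nu$ needs $|V_{ub}|$, whose inclusive and exclusive values are in tension. The mixing phases are shifted by penguin amplitudes, estimated with flavour $SU(3)$~\cite{lhcb}. In $\varepsilon_K$, which also depends strongly on $|V_{cb}|$, the local power corrections have been computed~\cite{power}, while the non-local ones are usually taken from a chiral estimate~\cite{bgi}.

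These quantities involve on-shell states of several hadrons. The lattice can reach them through spectral densities smeared over an energy $\sigma$~\cite{hmr,hlt,gh,bh}, and a first physical result for inclusive $B_s$ decays is available~\cite{etmc}. One ingredient of the forecast of Ref.~\cite{ciuchini} does not carry over, however. Ordinary hadronic parameters can be computed in a modest box because their volume dependence falls essentially like $e^{-m_\pi L}$~\cite{luscher}. For smeared quantities, the prescription is to send $L\to\infty$ first and $\sigma\to0$ afterwards.

A first question is how fast the former limit is approached at the $B$ mass, where a very large number of channels is open. In Section~\ref{sec:2} we state a bound whose exponent is explicit and independent of the energy and of the open channels. It follows from causality and is proved in Section~\ref{sec:3}.

A second question is whether a measurable quantity can be obtained without paying for the limit $\sigma\to0$ with a much larger box. In Section~\ref{sec:4} we derive the exponents for the smearing functions in use, discuss their optimality, and answer this question positively for the inclusive determination of $|V_{ub}|$ and $|V_{cb}|$.

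\section{Hadronic Matrix Elements In A Finite Box}
\label{sec:2}

L\"uscher's theorem on stable masses~\cite{luscher} holds to all orders in an arbitrary massive effective theory. The same method applies to the Euclidean vector correlator~\cite{hp}. From the latter, Bresciani, Bruno and Hansen~\cite{bbh} recently obtained the leading, two-pion, volume effect on the smeared vector spectral density of the vacuum. For inclusive decays, volume effects have been estimated with a model of two-body final states~\cite{jlqcd}.

The closest general result is due to Burbano {\it et al.}~\cite{burbano}, who built on Ref.~\cite{bghs}. They give the squared masses an imaginary part and show that the Feynman-parameter integrand of the volume correction to any graph falls exponentially with $L$. Their rate depends on the graph, on the Feynman parameters and on the kinematics. Here we obtain a single exponent for all graphs, by working in real time. The idea that a light cone delays finite-size effects is known for quantum spin systems~\cite{wfh}. The difficulty in our case is that the vacuum and the external mesons are themselves modified by the box.

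We adopt the framework of Refs.~\cite{luscher,hp}. There is one field for each stable hadron of isospin-symmetric QCD, and its propagator contains the physical mass $m_a\geq m\equiv m_\pi$. The vertices are arbitrary local Lorentz-invariant polynomials in the fields and their derivatives, and they conserve each quark flavour. Spin only adds derivatives acting on scalar propagators. We use Pauli-Villars regulators, heavier than the fields they regulate, which preserve causality. We take enough of them to make the propagators continuous, together with all the derivatives occurring at the order considered.

Space is a cube of side $L\geq1/m$ with periodic or flavour-twisted~\cite{twist} boundary conditions, and the time extent is infinite. We consider the connected matrix element
\begin{equation}
G_L=\langle f|\,O_1(t_1,\mathbf{x}_1)\cdots O_n(t_n,\mathbf{x}_n)\,|i\rangle_L
\label{eq:G}
\end{equation}
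of local operators at real times, in any order. The state $i$ is a $K$, $B$ or $B_s$ meson. The state $f$ is the vacuum or a meson of the same mass; if $i=B_{(s)}$, it can also be a $K$ or a $D$. The mesons are normalized to $2EL^3$, and their momenta lie in a fixed bounded range. Some of the operators, but not all, may be set at $t_j=0$ and Fourier transformed over the box. We call the others {\it fixed}. The same matrix element in infinite volume, at the same spatial momenta, is $G_\infty$.

The {\it shadow} of a fixed operator is the ball of centre $\mathbf{x}_j$ and radius $|t_j|$, that is, the section of its light cone at time zero. Let $\ell$ be the side of a cube, aligned with the box, which contains all the shadows. Let $\bar t=\max_j|t_j|$ and $x_+=\max(x,0)$. Finally, define
\begin{equation}
\mu_*=m\sqrt{1-\frac{m^2}{4M^2}}\,,
\label{eq:mustar}
\end{equation}
where $M$ is the mass of the lighter external meson. This is the exponent familiar from the mass shift of a heavy particle~\cite{luscher,koma}. It equals $0.991\,m$ for a kaon and $0.9999\,m$ for a $B$ meson.

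Our main result is the following. {\it For every $0\leq\mu<\mu_*$, and at every order of perturbation theory, there are constants $C$ and $p$ such that}
\begin{equation}
|G_L-G_\infty|\leq C\,(1+m\bar t\,)^p\,e^{-\mu(L-\ell)_+}\,.
\label{eq:main}
\end{equation}
{\it The constants do not depend on $L$, on the times and positions of the operators, on the momenta they inject, or on the twist angles.}

The constants may depend on $\mu$, on the order and on the regulators. Below, $C$ and $p$ can change from one equation to the next.

\section{Causality And Finite-Volume Effects}
\label{sec:3}

The proof of Eq.~(\ref{eq:main}) consists in showing that each real-time graph is dominated by a Euclidean one in a smaller box, of side $L-\ell$.

We first write $G_L$ with the Feynman rules of a closed time path~\cite{sk}. Let $M_{i,f}$ be the infinite-volume masses of the mesons and $u_{i,f}=p_{i,f}/M_{i,f}$ their four-velocities. If $f$ is the vacuum, set $M_f=0$ and $u_f=u_i$. We project on the external states with $e^{-|\tau|u\cdot P}$, $|\tau|\to\infty$. At fixed spatial momentum this is ordinary Euclidean evolution, up to a number. Each operator $e^{iHt_j}O_j\,e^{-iHt_j}$ adds to the contour a {\it fold}, which runs in real time from $0$ to $t_j$ and back. A vertex therefore sits at
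\begin{equation}
y=(s,\mathbf{y})-i\tau\,u(\tau)\,,\qquad
u(\tau)=\begin{cases}u_i & \tau<0\,,\\ u_f & \tau>0\,,\end{cases}
\end{equation}
with $s=0$ on the two half-lines $\tau\neq0$, and $\tau=0$ on the folds. All the operators have $\tau=0$.

The external legs are amputated with full propagators. Thus no subgraph which contains one external leg and no operator is attached to the rest by a single line. The legs are replaced by plane waves at two vertices $y_{\rm in}$ and $y_{\rm out}$. For the moment we use the infinite-volume energies and residues. Since $u_i\cdot u_f\geq1$,
\begin{equation}
\left|e^{-ip_i\cdot y_{\rm in}+ip_f\cdot y_{\rm out}}\right|\leq e^{M_f\tau_{\rm out}-M_i\tau_{\rm in}}\,.
\label{eq:legs}
\end{equation}

A line of infinite volume joins two points with difference $z=\xi-i\eta$, where $\eta$ is timelike or zero. Its propagator $D_a$ is a Pauli-Villars combination of the functions $m_aK_1(m_aR)/(4\pi^2R)$, with $R=\sqrt{-z^2}$ and ${\rm Re}\,R\geq0$. For real $z$, the order of the two points on the contour matters only when $z$ is timelike. The subtractions remove the singularity at $R=0$, and the asymptotic form of the Bessel functions gives
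\begin{equation}
|\partial^\alpha D_a(z)|\leq C\,(1+m|z|)^{|\alpha|}\,e^{-m_ad}\,,\qquad d={\rm Re}\sqrt{-z^2}\,.
\label{eq:prop}
\end{equation}
We have $2d^2=|z^2|+\eta^2-\xi^2$ and
$|z^2|^2=(\eta^2-\xi^2)^2+4(\xi\cdot\eta)^2\geq(\eta^2+|\xi^2|)^2$.
The inequality is obvious for $\xi^2\leq0$, and follows from $(\xi\cdot\eta)^2\geq\xi^2\eta^2$ otherwise. Let $\tau_e$ be the difference of $\tau$ between the ends of the line $e$. Using $u_i\cdot u_f\geq1$ again, $\eta_e^2\geq\tau_e^2$, so that
\begin{equation}
d_e^2\geq\tau_e^2+(-\xi_e^2)_+\,.
\label{eq:d}
\end{equation}

In the box, each propagator is a sum over images displaced by $L\mathbf{n}_e$, $\mathbf{n}_e\in\mathbb{Z}^3$. Twisting only multiplies the images by phases. We choose a spanning forest of the graph in which each tree contains exactly one fixed operator, its root. As in Ref.~\cite{luscher}, the image sums on the lines of the forest extend all spatial integrals to $\mathbb{R}^3$. The term with $\mathbf{n}_e=0$ on all the remaining lines is the infinite-volume graph. We have to bound the sum of the other terms, which we call {\it winding} terms. The estimates below, taken at $\mu=0$, show that these rearrangements converge absolutely, and that $G_L$ and $G_\infty$ grow at most like a power of $\bar t$.

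Causality restricts the vertices on the folds. In each term, after summing over the two branches, the integrand vanishes unless every vertex on the fold $j$ satisfies
\begin{equation}
\min_{\mathbf{n}}|\mathbf{y}-\mathbf{x}_j-L\mathbf{n}|\leq|t_j|-|s|\,.
\label{eq:cone}
\end{equation}
This is a version of the largest-time argument~\cite{veltman}. If some vertices of the fold violate Eq.~(\ref{eq:cone}), take the one among them with the largest $|s|$. Every point of the fold with larger $|s|$, including the operator, satisfies Eq.~(\ref{eq:cone}). By the triangle inequality, these points and all their images are spacelike to the chosen vertex. Moving that vertex to the other branch changes its order on the contour only relative to these points. No propagator changes, while the measure changes sign, and the two contributions cancel.

We now remove the shadows from the box. Translate the cube containing them to $[0,\ell]^3$, and define
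\begin{equation}
F(x)=\int_0^x dx'\,\chi(x')\,,\qquad
\chi=\begin{cases}0 & \text{on }[0,\ell]+L\mathbb{Z}\,,\\ 1 & \text{elsewhere}\,,\end{cases}
\end{equation}
so that $F(x+L)=F(x)+(L-\ell)_+$. In a given winding term, choose a line $e_0$ and a direction $k$ with $n_{e_0}^k\neq0$. For each line, let $F_e$ be the difference of $F(y^k)$ between its ends, including the displacement by $Ln_e^k$.

By Eq.~(\ref{eq:cone}), the ball of radius $|s|$ around a vertex of a fold lies in an image of a shadow. Hence $F$ is constant on $[y^k-|s|,y^k+|s|]$. This also holds for the fixed operators, and trivially for all points with $s=0$. Since $0\leq F'\leq1$, a line whose ends have real times $s$ and $s'$ obeys
\begin{equation}
|F_e|\leq\left(|\xi_e^k|-|s|-|s'|\right)_+\leq\left(|\boldsymbol{\xi}_e|-|\xi_e^0|\right)_+\leq\sqrt{(-\xi_e^2)_+}\,.
\end{equation}
Eq.~(\ref{eq:d}) then gives $d_e\geq(\tau_e^2+F_e^2)^{1/2}$, which is a Euclidean distance. For small $\delta>0$, the Cauchy-Schwarz inequality yields
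\begin{equation}
m_ed_e\geq\delta\,d_e+\mu|F_e|+c_e|\tau_e|\,,\qquad c_e=\sqrt{(m_e-\delta)^2-\mu^2}\,.
\label{eq:split}
\end{equation}
The term $\mu|F_e|$ will give the exponential in Eq.~(\ref{eq:main}), the term $c_e|\tau_e|$ will compensate the external legs, and $\delta\,d_e$ will make the integrals converge.

Join the two ends of $e_0$ to their roots through the forest. This gives a path between two roots, or a loop after deleting any part traversed twice. Its only displaced line is $e_0$, and $F$ vanishes at every root. The signed sum of the $F_e$ along it is therefore $\pm n_{e_0}^k(L-\ell)_+$, whence
\begin{equation}
\sum_e|F_e|\geq(L-\ell)_+\,.
\label{eq:wind}
\end{equation}

Next we show that, for $\mu<\mu_*$ and sufficiently small $\delta$,
\begin{equation}
\sum_ec_e|\tau_e|\geq M_f\tau_{\rm out}-M_i\tau_{\rm in}\,.
\label{eq:flow}
\end{equation}
For $\tau\neq0$, let $S_\tau$ be the set of vertices lying beyond $\tau$ as seen from zero. It contains no operator. The left-hand side of Eq.~(\ref{eq:flow}) is $\int d\tau\,c(\tau)$, where $c(\tau)$ is the sum of $c_e$ over the lines leaving $S_\tau$. The right-hand side is the integral of
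\begin{equation}
g(\tau)={\rm sgn}(\tau)\left[M_f\,\mathbf{1}(y_{\rm out}\in S_\tau)-M_i\,\mathbf{1}(y_{\rm in}\in S_\tau)\right].
\end{equation}
It suffices to check that $c(\tau)\geq|g(\tau)|$. We do so at $\delta=0$, with a margin independent of the graph wherever $g\neq0$.

Suppose that $S_\tau$ contains exactly one external leg, of mass $M'\geq M$. The lines leaving it carry the flavour of that meson, and there are at least two of them because of the amputation. If one of them has mass at least $M'$, then
\begin{equation}
c(\tau)\geq\sqrt{M'^2-\mu^2}+\sqrt{m^2-\mu^2}>M'\,.
\end{equation}
Indeed, at $\mu^2=m^2-m^4/4M'^2\geq\mu_*^2$ the two roots equal $M'-m^2/2M'$ and $m^2/2M'$. Such a line always exists for $K$, $D$ and $B$, which are the lightest hadrons with strangeness, charm and beauty. For $B_s$ it can be absent, but then the lines include a non-strange $b$ hadron and a strange hadron. In that case $c(\tau)\geq\sqrt{M_B^2-m^2}+\sqrt{M_K^2-m^2}>M_{B_s}$.

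Suppose instead that $S_\tau$ contains both legs, so that $|g|=|M_i-M_f|$. If this is not zero, $i$ carries beauty and $f$ does not. One of the lines is then a $b$ hadron, and $c(\tau)\geq\sqrt{M_B^2-m^2}>M_{B_s}-M_K\geq|g|$. If $S_\tau$ contains no leg, $g=0$. This proves Eq.~(\ref{eq:flow}).

Combining Eqs.~(\ref{eq:legs}), (\ref{eq:prop}) and (\ref{eq:split})--(\ref{eq:flow}), the integrand of every winding term is bounded by
\begin{equation}
C\,e^{-\mu(L-\ell)_+}\prod_e(1+m|z_e|)^{p}\,e^{-\delta d_e}\,.
\label{eq:integrand}
\end{equation}
Since $|\xi_e^0|\leq2\bar t$, Eq.~(\ref{eq:d}) gives $d_e\geq\big(\sqrt{\tau_e^2+\boldsymbol{\xi}_e^2}-2\bar t\,\big)_+$. For a line outside the forest, the sum of its factor over $\mathbf{n}_e$ is thus at most $C(1+m\bar t\,)^p$, uniformly in its end points and in $L\geq1/m$. We then integrate the vertices of the forest, from the leaves to the roots. Each integration gives another factor of the same form. This proves Eq.~(\ref{eq:main}) for the amputated graphs. Extra powers of the coordinates $y^0_{\rm in}$ and $y^0_{\rm out}$ only change $C$ and $p$.

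It remains to restore the finite-volume energies and residues. Apply the same estimate to the one-particle irreducible self-energy graphs, treating one external vertex as a fixed operator at the origin, with $\ell=\bar t=0$ and $M_f=0$. The self-energy and all its energy derivatives on the mass shell then differ from their infinite-volume values by ${\cal O}(e^{-\mu L})$. Solving for the pole order by order, the same holds for the energies and residues. Expanding the plane waves in the energy shifts inserts powers of $y^0_{\rm in}$ and $y^0_{\rm out}$, each multiplied by ${\cal O}(e^{-\mu L})$. These terms obey Eq.~(\ref{eq:main}) as well, and the proof is complete.

\section{Inclusive And Non-Leptonic \boldmath$B$ Decays}
\label{sec:4}

The spectral methods start from
\begin{equation}
W_L(t)=\int d^3y\,e^{-i\mathbf{q}\cdot\mathbf{y}}\,\langle f|O'(t,\mathbf{0})\,O(0,\mathbf{y})|i\rangle_L=\int d\omega\,\rho_L(\omega)\,e^{-i\omega t}\,,
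\label{eq:W}
\end{equation}
where $\omega$ is the energy of the intermediate state minus that of $f$. From Euclidean data they reconstruct $\rho_L[K]=\int d\omega\,K(\omega)\rho_L(\omega)$ for a smooth kernel $K$. For inclusive decays, $O$ and $O'$ are weak currents. For the tree and penguin amplitudes of $B\to J/\psi K$, $O$ is a term of the weak Hamiltonian, $O'$ is the charm current and $f=K$. For the non-local part of $\varepsilon_K$, both are $\Delta S=1$ operators.

Eq.~(\ref{eq:W}) contains one fixed operator, so $\ell=2|t|$ and
\begin{equation}
|W_L(t)-W_\infty(t)|\leq C(1+m|t|)^p\,e^{-\mu(L-2|t|)_+}\,.
\label{eq:Wbound}
\end{equation}
Let $K$ be analytic in the strip $|{\rm Im}\,\omega|\leq h$, with $0<h\leq2m$. For a fixed integer $r\geq0$, let $\|K\|_h$ be the supremum of $|K(\omega)|/(1+|\omega|/m)^r$ in the strip. Then
\begin{equation}
|\rho_L[K]-\rho_\infty[K]|\leq C\left(mL+\frac{m}{h}\right)^p\|K\|_h\;e^{-\min(\mu,\,h/2)\,L}\,,
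\label{eq:smeared}
\end{equation}
with $C$ and $p$ independent of $K$, $h$, $\mathbf{q}$ and $L$.

To prove it, write $K(\omega)=(\omega+3im)^{r+2}\int dt\,\varphi(t)\,e^{-i\omega t}$. Shifting the inverse Fourier integral to an edge of the strip gives $|\varphi(t)|\leq C\|K\|_h\,e^{-h|t|}$. We have $\rho_L[K]=\int dt\,\varphi(t)\,(i\partial_t+3im)^{r+2}W_L(t)$. The time derivatives of $O'$ are local operators, so Eq.~(\ref{eq:Wbound}) applies to them. For $|t|\leq L/2$, the exponent $h|t|+\mu(L-2|t|)$ is linear in $|t|$ and hence at least $\min(\mu,h/2)L$. The region $|t|>L/2$ contributes at most $C(mL+m/h)^p\,\|K\|_h\,e^{-hL/2}$. This gives Eq.~(\ref{eq:smeared}).

\begin{table}[tb]
\begin{center}
\begin{tabular}{l|l|l}
\hline\hline
Measurement & Kernel & Exponent\\ \hline
$B\to\tau\nu$, $\Delta m_{d,s}$, $B\to D\ell\nu$ & none (local operator) & $\mu_*$\\
$B\to J/\psi K$, non-local part of $\varepsilon_K$ & $1/(\omega-\omega_0-i\sigma)$ & $\min(\mu_*,\sigma/2)$\\
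$B\to X\ell\nu$ at fixed $\mathbf{q}$ & $1/(1+e^{(\omega-\omega_0)/\sigma})$ & $\min(\mu_*,\pi\sigma/2)$\\
$B\to X\ell\nu$ at fixed $\mathbf{q}$ & Gaussian or error function & $\mu_*$\\
Hadronic tensor summed over $\mathbf{q}$ & $1/(\omega-\omega_0-i\sigma)$ & $\min(\mu_*,\sigma)$\\
Inclusive $|V_{ub}|$, $|V_{cb}|$ & Eq.~(\ref{eq:weight}) & $(\mu_*^{-2}+4\Delta^{-2})^{-1/2}$\\ \hline
\end{tabular}
\end{center}
\caption{Volume dependence of hadronic quantities. The error is ${\cal O}(e^{-aL})$ for every $a$ smaller than the entry in the last column. The second to fifth rows refer to a fixed smearing width. The last row compares the finite-volume calculation directly with a measurable rate (see text).}
\label{tab:exp}
\end{table}

The resulting exponents are collected in Table~\ref{tab:exp}. For a kernel with simple poles at a distance $h_0$ from the real axis, one takes $h=\min(h_0-1/L,2m)$. The sigmoid commonly used for inclusive decays has $h_0=\pi\sigma$. With $m=135$~MeV, it has the same volume exponent as $f_B$ as soon as $\sigma\geq2m/\pi\simeq86$~MeV. For an $i\sigma$ prescription the corresponding value is $270$~MeV. As Eq.~(\ref{eq:smeared}) is uniform in $h$, the two limits need not be ordered: for both kernels, the volume error vanishes at every order along any path with $\sigma\to0$ and $\sigma L/\ln(mL)\to\infty$.

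The fifth row is obtained by applying $L^{-3}\sum_{\mathbf{q}}$ to Eq.~(\ref{eq:W}), which puts the two operators at the same spatial point. For $i=f$ they can be shifted to the times $\pm t/2$. Then $\ell=|t|$, and $h/2$ is replaced by $h$ in Eq.~(\ref{eq:smeared}). For narrow smearing, the sum over momenta thus reaches the same exponential factor in a box of half the side. This gives a rate to the improvement from averaging over frames observed in Refs.~\cite{bghs,burbano}.

The coefficient $1/2$ in Eq.~(\ref{eq:smeared}) cannot be increased. Take $O=B\pi^2$ and $O'=O^\dagger$ at lowest order, with the $B$ at rest and $\mathbf{q}=0$. Choose $K=E/(E^2-\zeta^2)$, where $E=\omega+M_B$, $\zeta=E_0+i\sigma$ and $\sigma<2m$. Up to a constant factor,
\begin{equation}
\rho_L[K]=\frac{1}{L^3}\sum_{\mathbf{k}}\frac{1}{8\sqrt{\mathbf{k}^2+m^2}\,(\mathbf{k}^2-k_0^2)}\,,\qquad k_0=\sqrt{\zeta^2/4-m^2}\,.
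\end{equation}
Apply the Poisson formula and close the radial integral in the upper half plane. The mode $\mathbf{n}$ receives $e^{ik_0|\mathbf{n}|L}/(16\pi\zeta|\mathbf{n}|L)$ from the pole and ${\cal O}(e^{-m|\mathbf{n}|L})$ from the cut. Regulators much heavier than $E_0$ only add terms of the second kind. Hence, for ${\rm Im}\,k_0<m$,
\begin{equation}
\rho_L[K]-\rho_\infty[K]=\frac{3\,e^{ik_0L}}{8\pi\zeta L}\,\big(1+o(1)\big)\,.
\end{equation}
Since ${\rm Im}\,k_0\to\sigma/2$ as $E_0\to\infty$, no larger coefficient holds at all energies. For the same reason, the factor 2 in Eq.~(\ref{eq:Wbound}) cannot be lowered. Already at $E_0=2$~GeV, ${\rm Im}\,k_0$ exceeds $\sigma/2$ by less than 1\%. The ceiling $\mu_*$ cannot be raised by more than 1\% either, because a single pion tadpole gives an effect of order $e^{-mL}$, up to powers. In this sense, neither rescattering nor states of many hadrons can make the convergence slower than it is for a pair of fast free pions.

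We finally turn to $|V_{qb}|$, $q=u,c$. Let the $B$ be at rest, let the leptons be massless with total momentum $q^\mu$, and set $q_-=q^0-|\mathbf{q}|$. Let $\rho_L^{\mu\nu}$ be the density in Eq.~(\ref{eq:W}) for the current $\bar q\gamma^\nu(1-\gamma_5)b$ and its conjugate. For a weight $w$, define
\begin{equation}
X_L[w]=\frac{G_F^2}{96\pi^4M_B}\int_{|\mathbf{q}|\leq M_B/2}d^4q\;w(q_-)\,(q_\mu q_\nu-q^2g_{\mu\nu})\,\rho_L^{\mu\nu}(-q^0,\mathbf{q})\,.
\end{equation}
For a neutral meson, any $\mathbf{q}$ is reached by twisting the flavour of the daughter quark. An experiment with tagged events can measure $\Gamma[w]=\int_0^\infty dq_-\,w(q_-)\,d\Gamma/dq_-$. This equals $|V_{qb}|^2$ times the part of $X_\infty[w]$ with $q_->0$.

There are two competing errors. A smooth weight extends into the unphysical region $q_-\leq0$, while a sharp one has large volume effects. Smearing data and theory alike has been proposed in Ref.~\cite{juttner}. We add to this proposal a weight for which both errors are exponentially small, built from a Dolph-Chebyshev window~\cite{dolph}. Fix an energy $\Delta>0$ and $0<\mu<\mu_*$, and set
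\begin{equation}
w_L(q_-)=\frac{1}{N}\int_{-\infty}^{q_--\Delta}dx\,e^{-x^2/\Delta^2}\left[1+\cosh\left(T\sqrt{\Delta^2-x^2}\right)\right],\qquad
T=\frac{\mu L}{\sqrt{\Delta^2+4\mu^2}}\,,
\label{eq:weight}
\end{equation}
with $N$ fixed by $w_L(+\infty)=1$. This is an entire function which rises monotonically from 0 to 1. At large $L$ it tends to the cut $q_->\Delta$. The result is
\begin{equation}
\left|X_L[w_L]-\frac{\Gamma[w_L]}{|V_{qb}|^2}\right|\leq C\,(mL)^p\,e^{-\kappa L}\,,\qquad
\frac{1}{\kappa^2}=\frac{1}{\mu^2}+\frac{4}{\Delta^2}\,,
\label{eq:vqb}
\end{equation}
where $C$ now depends also on $\Delta$.

To derive it, note that $\Delta T=\kappa L$. For $|x|\leq\Delta/\sqrt{1+\Delta T}$ we have $T\sqrt{\Delta^2-x^2}\geq\Delta T-1$, so that
\begin{equation}
N\geq\frac{\Delta\,e^{\kappa L-2}}{\sqrt{1+\kappa L}}\,.
\label{eq:norm}
\end{equation}
For $z=x+ih$, the inequality $|\Delta^2-z^2|\leq\Delta^2+x^2+h^2$ implies $|{\rm Re}\sqrt{\Delta^2-z^2}|\leq\sqrt{\Delta^2+h^2}$. In the strip of half-width $2\mu$, the hyperbolic cosine in Eq.~(\ref{eq:weight}) is therefore at most $e^{\mu L}$ in modulus. Integrating along horizontal lines gives $|w_L|\leq C\,e^{\mu L}/N$ there. Eq.~(\ref{eq:smeared}) with $h=2\mu$ and $r=2$, integrated over $\mathbf{q}$, then gives $|X_L[w_L]-X_\infty[w_L]|\leq C(mL)^p/N$.

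The remaining difference, $X_\infty[w]-\Gamma[w]/|V_{qb}|^2$, is a tempered distribution acting on $w$. It is independent of $L$ and supported on $q_-\leq0$. It is therefore bounded by the suprema, on that half-line, of finitely many derivatives of $w$ multiplied by a polynomial. There Eq.~(\ref{eq:weight}) involves only $x\leq-\Delta$, and the hyperbolic cosine becomes $\cos(T\sqrt v)$ with $v=x^2-\Delta^2\geq0$. The $j$-th derivative of this function with respect to $v$ is at most $C\,T^{2j}$. Thanks to the Gaussian factor, each of the suprema is at most $C(mL)^p/N$. Together with Eq.~(\ref{eq:norm}), this proves Eq.~(\ref{eq:vqb}).

Thus $|V_{qb}|^2$ is given by $\Gamma[w_L]/X_L[w_L]$ from a single box size, with an exponentially small error. As $\mu\to\mu_*$, one finds $\kappa\simeq0.88\,m$ for $\Delta=500$~MeV and $\kappa\simeq0.71\,m$ for $\Delta=270$~MeV. In the first case, a box 14\% longer than the one used for $f_B$ gives the same exponential factor.

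\section{Conclusions}
\label{sec:end}

We have extended L\"uscher's exponential bound to products of operators at real times between moving heavy mesons. A box of side $L$ reproduces two-operator correlators with exponential accuracy until $|t|$ approaches $L/2$, whatever the number of open channels. This fixes the volume exponents of the smeared quantities needed for inclusive decays, for penguin amplitudes and for the non-local part of $\varepsilon_K$. For inclusive $|V_{ub}|$ and $|V_{cb}|$, the required box grows only with the logarithm of the target precision, as it does for the parameters considered in Ref.~\cite{ciuchini}.

These results have the same status as L\"uscher's theorem: they hold at every order of the hadronic effective theory, and we have not given a non-perturbative proof. They determine exponents and leave the prefactors to be measured. They concern QCD without photons, and they do not address the reconstruction of $\rho_L[K]$ from noisy Euclidean data, which becomes harder as the kernel gets sharper. Non-leptonic amplitudes also still require the limit $\sigma\to0$. Within these limits, the volume dependence of the decays left out of the 2009 forecast is governed by known exponents.

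\end{document}
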